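# Complete cancellation of geometric phase for the OH molecule in combined electric and magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-dependent fields shift the transition frequencies of ground state OH through the geometric phase. In combined electric and magnetic fields, this shift has so far been cancelled for one state or one pair of states at a time. We show that it can be cancelled exactly for all eight states at once, at any field strength, within the standard Stark-Zeeman model. For harmonically rotating fields we give the necessary and sufficient condition. For fields of fixed magnitudes and mutual angle but otherwise arbitrary waveform, we find every drive whose cancellation persists over a range of electric field strengths. We prove that a varying mutual angle rules out cancellation independent of the Stark coupling and the lambda doubling. Finally, we show that the electric field can be carried around any smooth loop with no geometric phase, and we obtain the required period in closed form.

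## I. Introduction

Since the work of Berry [1], the geometric phase has been both a subject of molecular physics and a source of error in it. A molecule in fields of changing direction acquires a phase beyond the dynamical one, which a Ramsey measurement records as a level shift. Such shifts must be controlled in searches for the electron electric dipole moment [2]. They have been calculated for structured atoms and molecules by dressed-state [3] and perturbative [4] methods.

The $X^2\Pi_{3/2}$ ground state of OH, which is used in precision spectroscopy [5], was studied in this context by Bhattacharya, Marin and Kleinert [6]. For a pure magnetic field of Larmor frequency $\omega_L$, rotating at an angle $\theta_m$ to the axis, they found that all eight phases vanish at the rate $2\omega_L\cos\theta_m$. With an electric field present they found rates at which a single phase, or the difference of two, vanishes. In their combined-field examples, simultaneous cancellation appeared only approximately, in strong magnetic fields. They left open the cases of several Fourier components and of unequal rotation rates. To our knowledge these cases have not been treated since. Counterdiabatic driving [7] handles arbitrary waveforms, but it removes transitions and retains Berry's phase.

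In this article we cancel all eight phases exactly in combined fields. The simplest example is a static magnetic field with an electric field, of any strength and tilt, rotating about it at $2\omega_L$. Our main result is a criterion, Eq. (8), for arbitrary waveforms with a fixed angle between the fields. It is necessary and sufficient for the cancellation to persist when the electric field strength is varied. Its necessity is an inverse spectral statement of the type introduced by Borg [8].

Section II defines complete cancellation and Section III describes the Hamiltonian. Section IV treats harmonic fields, Section V arbitrary waveforms, and Section VI fields whose mutual angle varies. Section VII constructs cancelling waveforms along a prescribed loop, and Section VIII concludes.

## II. Rotating frame approach to the geometric phase

We set $\hbar=1$. Let $H(t)$ have period $T$, and let $U$ be its propagator over one period. The dynamical phases are $\Phi_i=\int_0^T E_i\,dt$, where the $E_i(t)$ are the instantaneous eigenvalues in increasing order.

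As in Refs. [3,6], the geometric phase is the total phase minus the dynamical phase. It includes Berry's phase and all nonadiabatic corrections. It is the quantity that biases a frequency measurement, and it differs from the Aharonov-Anandan phase. We say that the cancellation is *complete* if, counting multiplicities,

$$
\operatorname{spec}U=\{\eta\, e^{-i\Phi_i}\}\tag{1}
$$

for a common phase factor $\eta$. All relative geometric phases then vanish.

We will use frames that rotate periodically, with angular velocity $\boldsymbol\Omega(t)$. In such a frame the fields are replaced by their frame components, and the Hamiltonian gains the term $-\boldsymbol\Omega\cdot\mathbf J$ [3,9]. The new one-period propagator is unitarily equivalent to $\pm U$, so Eq. (1) can be tested in any of these frames.

## III. Stark-Zeeman Hamiltonian of ground state OH

The eight-dimensional Hamiltonian of Refs. [6,10] can be written as

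$$
H=\delta\,\tau_z+\mathbf b\cdot\mathbf J+\lambda\,\tau_x\,\mathbf n\cdot\mathbf J,\tag{2}
$$

$$
\delta=\frac\Delta2,\qquad \mathbf b=\frac45\mu_B\mathbf B,\qquad \lambda=\frac25\mu_eE,\qquad \mathbf n=\frac{\mathbf E}{E}.\tag{3}
$$

Here $J=3/2$, $\Delta$ is the lambda doubling, and the Pauli matrices $\tau$ act on the $e$–$f$ doublet. Conjugation by $\tau_z$ reverses the Stark term, and we have used this to fix its sign.

Throughout, $\lambda$ and $|\mathbf b|=\omega_L$ are constant in time. The angle between the fields is $\beta$, and we write $b_\parallel=\omega_L\cos\beta$ and $b_\perp=\omega_L\sin\beta$. Since $H$ is traceless, Eq. (1) forces $\eta^8=1$.

The static spectrum depends on $\mathbf b$ and $\mathbf n$ only through $|\mathbf b|$ and $(\mathbf b\cdot\mathbf n)^2$ [11]. Indeed, a rotation by $\pi$ about the part of $\mathbf b$ normal to $\mathbf n$, followed by conjugation by $\tau_z$, reverses $b_\parallel$. Conversely, for $\lambda\ne0$ the spectrum determines both quantities, because

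$$
\begin{aligned}
\operatorname{Tr}H^2&=8\delta^2+10(|\mathbf b|^2+\lambda^2),\\
\operatorname{Tr}H^4&=8\delta^4+20\delta^2(3|\mathbf b|^2+\lambda^2)+\tfrac{41}{2}\left[(|\mathbf b|^2+\lambda^2)^2+4\lambda^2(\mathbf b\cdot\mathbf n)^2\right].
\end{aligned}\tag{4}
$$

Now take a periodic frame whose third axis is $\mathbf n(t)$. In it,

$$
H'=\delta\,\tau_z+\lambda\,\tau_xJ_z+\mathbf w\cdot\mathbf J,\tag{5}
$$

where $\mathbf w$ lists the frame components of $\mathbf b-\boldsymbol\Omega$. The part of $\boldsymbol\Omega$ normal to $\mathbf n$ is $\mathbf n\times\dot{\mathbf n}$. We define

$$
\mathbf a=\mathbf b-b_\parallel\mathbf n-\mathbf n\times\dot{\mathbf n},\qquad q=w_x+iw_y,\qquad D=w_z+i\frac{d}{dt}.\tag{6}
$$

Thus $\mathbf a$ is the transverse part of $\mathbf b-\boldsymbol\Omega$, and $q$ is its complex coordinate.

## IV. Cancellation in harmonically rotating fields

Let both fields rotate about the laboratory $z$ axis at a rate $\omega_r\neq0$, with polar angles $\theta_m$ and $\theta_e$. We allow their azimuths to differ by a constant $\phi$; Ref. [6] considered $\phi=0$.

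The dressed Hamiltonian is Eq. (2) with $\mathbf b$ replaced by $\mathbf b'=\mathbf b-\omega_r\hat{\mathbf z}$. By Section III, for $\lambda\neq0$ its eigenvalues equal the static ones exactly when $|\mathbf b'|=|\mathbf b|$ and $(\mathbf b'\cdot\mathbf n)^2=(\mathbf b\cdot\mathbf n)^2$.

The first condition gives $\omega_r=2b_z$, so that $\mathbf b'$ is $\mathbf b$ with $b_z$ reversed. The second then reads $n_z(b_xn_x+b_yn_y)=0$. Hence *all eight dressed energies equal the static energies if and only if*

$$
\omega_r=2\omega_L\cos\theta_m\qquad\text{and}\qquad \sin\theta_m\,\sin2\theta_e\,\cos\phi=0 .\tag{7}
$$

Neither $E$ nor $\Delta$ appears. The combined-field examples of Ref. [6], with $\theta_e=\pi/8$, $\theta_m=\pi/3$ and $\phi=0$, violate the second condition. Delaying one field by a quarter cycle makes the cancellation exact at every field strength.

Equation (7) is also satisfied by a static axial magnetic field, for any $\theta_e$. At $B=100$ G the electric field must then rotate at $\omega_r/2\pi\simeq224$ MHz.

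## V. Cancellation in fields of arbitrary waveform

We now let $\mathbf b(t)$ and $\mathbf n(t)$ be any smooth $T$-periodic functions with constant $\beta$. We will show that *for each fixed $\delta>0$ the following statements are equivalent:*

1. *The cancellation is complete for infinitely many $\lambda$ in some bounded interval.*
2. *The cancellation is complete for all values of $\lambda$ and $\delta$.*
3. *For $p=b_\parallel$ or for $p=-b_\parallel$, the fields satisfy*

$$
|\mathbf a|=b_\perp,\qquad \dot{\mathbf a}=(\mathbf b-p\,\mathbf n)\times\mathbf a .\tag{8}
$$

The second statement clearly implies the first. We prove that the third implies the second in Sec. V A, and that the first implies the third in Secs. V B–V D.

### A. Exact solutions

Since $\mathbf b-p\,\mathbf n-\boldsymbol\Omega=\mathbf a+(w_z-p)\mathbf n$, the second part of Eq. (8) says that $\dot q=i(w_z-p)q$. Equation (8) is therefore equivalent to

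$$
|q|=b_\perp,\qquad Dq=p\,q.\tag{9}
$$

If $b_\perp=0$, then $\mathbf a=0$ and the fields are static. Otherwise we choose the first axis of the frame along $\mathbf a$, which is periodic. Then $q=b_\perp$, and Eq. (9) gives $w_z=p$, so

$$
H'=\delta\,\tau_z+\lambda\,\tau_xJ_z+b_\perp J_x\pm b_\parallel J_z .
$$

This operator is independent of time and has the static spectrum. Equation (1) follows, with $\eta=\pm1$. The argument needs only a continuous $\mathbf b$ and a continuously differentiable frame, and it holds for any $J$.

### B. Expansion in the inverse electric field

For the converse we continue $\lambda$ to $\lambda=iy$ and let $y\to+\infty$. The method extends the Riccati expansion that generates the conserved quantities of the Zakharov-Shabat problem [12]. We write

$$
H'=\lambda A+w_zJ_z+V,\qquad A=\tau_xJ_z,\qquad V=\delta\tau_z+\tfrac12(\bar qJ_++qJ_-).
$$

In the basis $|\tau_x,M\rangle$, the eigenvalue $m\in\{\pm\frac12,\pm\frac32\}$ of $A$ belongs to the pair $|+,m\rangle$, $|-,-m\rangle$. Label this subspace $0$ and its complement $1$, and note that $V_{00}=0$. A vector $(\xi,\Gamma\xi)$ solves the Schrödinger equation if

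$$
i\dot\xi=(m\lambda+w_zJ_z+V_{01}\Gamma)\,\xi,\tag{10}
$$

$$
\lambda(A-m)\Gamma-\mathcal D\Gamma=-V_{10}-V_{11}\Gamma+\Gamma V_{01}\Gamma,\tag{11}
$$

where $\mathcal D\Gamma=i\dot\Gamma-w_z[J_z,\Gamma]$.

The left side of Eq. (11) acts separately on each entry of $\Gamma$, and $|A-m|\ge1$ on subspace $1$. For $\lambda=iy$ it is inverted on periodic functions by integrating from the past or from the future, according to the sign of $A-m$. The inverse has norm at most $1/y$ in the supremum norm.

For large $y$, contraction therefore gives a periodic solution $\Gamma=O(1/y)$. Equation (11) also has a formal solution $\sum_{r\ge1}\Gamma_r\lambda^{-r}$, found recursively. Its truncation at order $r$ leaves a residual $O(y^{-r})$, so by the same bound it differs from $\Gamma$ by $O(y^{-r-1})$.

The graph of $\Gamma(0)$ is invariant under the one-period propagator. By Eq. (10), it carries two eigenvalues whose moduli have logarithm $myT+O(1)$. The four values of $m$ thus account for the whole spectrum. The product of the $m$th pair is $e^{-iT\Sigma_m}$, with

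$$
\Sigma_m=2m\lambda+\langle\operatorname{tr}V_{01}\Gamma\rangle\sim2m\lambda+\sum_{r\ge1}\frac{F_{m,r}}{\lambda^r}.\tag{12}
$$

Angular brackets denote the average over a period.

To find the form of $F_{m,r}$, give each of $\delta$, $q$, $\bar q$ and $D$ weight one. The operator $\mathcal D$ obeys the Leibniz rule, with $\mathcal D(qJ_-)=(Dq)J_-$ and $\mathcal D(\bar qJ_+)=-\overline{Dq}\,J_+$. By induction, each entry of $\Gamma_r$ is a polynomial of weight $r$ in $\delta$, the $D^jq$ and their conjugates. Its coefficients do not depend on the waveform. Each factor $q$ lowers $M$, each $\bar q$ raises it, and each $\delta$ flips $\tau_x$.

Hence $F_{m,r}$ is the average of a polynomial of weight $r+1$, even in $\delta$, with equally many factors $q$ and $\bar q$. Because $D$ is symmetric, the only such averages of weight two or four that involve $q$ but not $\delta$ are

$$
N=\langle|q|^2\rangle,\qquad X=\langle|Dq|^2\rangle,\qquad Y=\langle|q|^4\rangle .\tag{13}
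$$

At $\delta=0$, the evolution is a direct sum of two spin-$3/2$ representations of $2\times2$ evolutions. The eigenvalues with $m=3/2$ are then the cubes of those with $m=1/2$. The $\delta$-independent part of $F_{m,r}$ is therefore proportional to $m$. For $m=\frac12,\frac32$ we obtain

$$
\begin{aligned}
F_{m,1}&=m\,c_1N+\cdots,\\
F_{m,3}&=m\,(c_2X+c_3Y)+\cdots,\\
F_{m,5}&=m\,Z+\delta^2(\alpha_mX+\alpha'_mY)+\cdots .
\end{aligned}\tag{14}
$$

The dots stand for terms depending only on $\delta$ in the first line, and only on $\delta$ and $N$ in the other two. The functional $Z$ is the sum of $c_4\langle|D^2q|^2\rangle$, quartic terms containing two $D$'s, and a multiple of $\langle|q|^6\rangle$.

### C. Coefficients from the static spectrum

Since the coefficients in Eq. (14) are the same for all waveforms, we may calculate them for $\mathbf w=(b_\perp,0,b_\parallel)$. Then

$$
N=b_\perp^2,\qquad X=b_\parallel^2b_\perp^2,\qquad Y=b_\perp^4,
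$$

and $\Sigma_m$ is the sum of the two static eigenvalues near $m\lambda$. Put $u=b_\perp^2/\lambda^2$ and $x=b_\parallel^2/\lambda^2$.

At $\delta=0$ the two eigenvalues are $mS_\pm$, where $S_\pm=|\lambda\mathbf n\pm\mathbf b|=\lambda(s\pm d)$. From $s^2+d^2=1+x+u$ and $s^2d^2=x$ we find $(s^2-1)(1-x/s^2)=u$. Thus

$$
\Sigma_m=2m\lambda s,\qquad s=1+\frac{u}{2(1-x)}-\frac{u^2}{8}+O(u^2x,u^3).\tag{15}
$$

This gives $c_1=c_2=c_4=1$ and $c_3=-1/4$.

The term of order $\delta^2$ follows from second-order perturbation theory. Couplings within the pair cancel in the sum, leaving

$$
\begin{aligned}
\Sigma_m^{(2)}&=\delta^2\sum_{m'\ne-m}P_{mm'}\left[\frac1{mS_++m'S_-}+\frac1{mS_-+m'S_+}\right]\\
&=\frac{2\delta^2}{\lambda s}\sum_{m'\ne-m}\frac{(m+m')\,P_{mm'}}{(m+m')^2-(m-m')^2d^2/s^2}.
\end{aligned}\tag{16}
$$

Here $P_{mm'}=P_{m'm}$ is the squared spin-$3/2$ Wigner rotation matrix element for the angle $\theta$ between $\lambda\mathbf n+\mathbf b$ and $\lambda\mathbf n-\mathbf b$. In terms of

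$$
\zeta=\sin^2\frac\theta2=\frac{s^2-1}{s^2-d^2}=u(1+2x-u)+\cdots,
$$

the elements we need are

$$
P_{\frac32\frac32}=(1-\zeta)^3,\qquad P_{\frac32\frac12}=3\zeta(1-\zeta)^2,\qquad P_{\frac12\frac12}=(1-\zeta)(1-3\zeta)^2,
$$

$$
P_{\frac32,-\frac12}=P_{\frac12,-\frac32}=3\zeta^2(1-\zeta).
$$

To second order in $u$ and $x$, we have $1/s=1-\frac12u-\frac12ux+\frac38u^2$. Since $d^2/s^2=x+\cdots$, to the same order

$$
\begin{aligned}
\frac{\lambda\Sigma^{(2)}_{3/2}}{\delta^2}&=\frac2s\left(\frac13+\frac\zeta2+\zeta^2+\frac38\zeta x\right)=\frac23+\frac23u+\frac{29}{12}ux+\frac34u^2,\\
\frac{\lambda\Sigma^{(2)}_{1/2}}{\delta^2}&=\frac2s\left(1-\frac{11}2\zeta+9\zeta^2+\frac38\zeta x\right)=2-12u-\frac{89}{4}ux+\frac{141}4u^2 .
\end{aligned}\tag{17}
$$

The coefficients of $ux$ and $u^2$ are $\alpha_m$ and $\alpha_m'$. Consequently

$$
F_{3/2,5}-3F_{1/2,5}=\delta^2\left(\tfrac{415}{6}X-105\,Y\right)+\cdots,\tag{18}
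$$

where the dots again depend only on $\delta$ and $N$.

### D. Necessity of the criterion

Assume the first statement. Since $\eta^8=1$, one value of $\eta$ occurs for infinitely many $\lambda$ in a bounded interval. The characteristic polynomials of $U$ and of $\eta e^{-iTH(0)}$ are entire in $\lambda$, so they agree for all complex $\lambda$.

Take $\lambda=iy$ and group the eigenvalues by modulus. The driven and static values of $e^{-iT\Sigma_m}$ then differ by the constant factor $\eta^2$. By Eq. (12), the two values of $\Sigma_m$ differ by a quantity that tends to zero. They must therefore be equal for large $y$, and every $F_{m,r}$ takes its static value.

Order $\lambda^{-1}$ gives $N=b_\perp^2$. Order $\lambda^{-3}$ then fixes $X-Y/4$. Because $\delta\neq0$, Eq. (18) fixes $\frac{415}6X-105Y$. These two combinations are linearly independent, so

$$
N=b_\perp^2,\qquad X=b_\parallel^2b_\perp^2,\qquad Y=b_\perp^4 .\tag{19}
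$$

By Eq. (14), $Z$ also takes its static value.

Equation (19) shows that $|q|^2$ has zero variance, so $|q|=b_\perp$. If $b_\perp=0$, Eq. (9) is proved. Otherwise write $q=b_\perp e^{i\chi}$ and $k=w_z-\dot\chi$. Then

$$
Dq=kq,\qquad D^2q=(k^2+i\dot k)\,q,
$$

and the value of $X$ gives $\langle k^2\rangle=b_\parallel^2$.

Each quartic term in $Z$ averages to a fixed multiple of $b_\perp^4\langle k^2\rangle$, and so equals its static value. The same is true of the sextic term. What remains is

$$
\langle k^4\rangle+\langle\dot k^2\rangle=b_\parallel^4=\langle k^2\rangle^2 .
$$

Since $\langle k^4\rangle\ge\langle k^2\rangle^2$, the function $k$ is constant and equal to $\pm b_\parallel$. This is Eq. (9), and the proof is complete.

Two comments are in order. First, setting $\omega_L=0$ shows that a moving electric field alone never cancels all phases over a range of strengths. Second, the proof relies on the lambda doubling. At $\delta=0$, Eq. (5) reduces to the focusing Zakharov-Shabat problem, in which Akhmediev breathers share the spectrum of a constant potential [13]. Equation (18) is what excludes them.

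## VI. Fields with a varying mutual angle

We next allow $\beta$ to depend on time, with $\omega_L>0$. We will show that *if the cancellation is complete for all $\lambda>0$ and $\delta>0$, then $\beta$ is constant.* For a given molecule, changing $\delta$ is equivalent to scaling both fields and the speed of the waveform by a common factor.

Since $\eta$ takes finitely many values, Eq. (1) extends by continuity to $\delta=0$. Let $C(t)=|\cos\beta(t)|$. For large $\lambda$ the dynamical phases at $\delta=0$ are $M\varphi_\pm$, with $M=\pm\frac12,\pm\frac32$ and

$$
\varphi_\pm(\lambda)=\int_0^T\sqrt{\lambda^2\pm2\lambda\omega_LC(t)+\omega_L^2}\;dt=\lambda T+O(1).\tag{20}
$$

These functions are analytic for $|\lambda|>\omega_L$, and $\varphi_-(\lambda)=-\varphi_+(-\lambda)$. As in Sec. V D, Eq. (1) then holds throughout this region with a fixed $\eta$.

Let $g(\lambda)$ be the one-period propagator of a spin $1/2$ in the field $\mathbf b+\lambda\mathbf n$. It is entire in $\lambda$ and has unit determinant. For $\lambda=iy$, let $\rho$ be an eigenvalue of $g$ with $|\rho|\ge1$. Both $\rho$ and $\rho^3$ are eigenvalues of $U$. Comparing moduli in Eq. (1) for large $y$ gives $\rho=\eta e^{-i\varphi_\pm/2}$ for one of the two signs.

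One sign occurs on a set of $y$ with a finite accumulation point. Since $\operatorname{tr}g=\rho+\rho^{-1}$, it follows for either sign that

$$
\cos\tfrac12(\varphi_++\varphi_0)\ \text{ extends to an entire function of }\lambda,\tag{21}
$$

where $\varphi_0$ is a real constant.

The branch points of the integrand of $\varphi_+$ lie on the left half of the circle $|\lambda|=\omega_L$. We may therefore continue $\varphi_+$ into the disk through the right half. Write $C=\cos\beta'$ and $z=\lambda/\omega_L$. Inside the disk the integrand is $\omega_L(1+ze^{i\beta'})^{1/2}(1+ze^{-i\beta'})^{1/2}$, with principal roots. Outside it is $\lambda(1+e^{i\beta'}/z)^{1/2}(1+e^{-i\beta'}/z)^{1/2}$.

At $z=e^{i\vartheta}$ with $\pi/2<\vartheta<\pi$, the inner and outer limits of $\varphi_+$ are thus $e^{i\vartheta/2}(I_+\mp iI_-)$, where

$$
I_\pm=\omega_L\int_0^T\sqrt{2\max\{\pm(\cos\vartheta+C(t)),\,0\}}\;dt .
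$$

By Eq. (21) both limits give the same cosine, so

$$
\sin\frac{e^{i\vartheta/2}I_++\varphi_0}{2}\;\sin\frac{ie^{i\vartheta/2}I_-}{2}=0 .\tag{22}
$$

If $C$ is not constant, choose $-\cos\vartheta$ strictly between its minimum and maximum. Then $I_+$ and $I_-$ are both positive, and neither argument in Eq. (22) is real. This is impossible, since the sine has only real zeros. Hence $C$ is constant, and by continuity so is $\beta$.

Together with Section V, this classifies all smooth periodic drives of constant field magnitudes that cancel the phases independently of $E$ and $\Delta$. They are exactly the drives of constant $\beta$ that obey Eq. (8). In particular, two tilted fields rotating about $z$ at different commensurate rates are never among them, because their mutual angle oscillates.

## VII. Cancellation along a prescribed loop

We now ask which paths of the electric field are compatible with Eq. (8). Let $\mathbf n(\ell)$ be a smooth closed curve on the unit sphere, parametrized by arc length, with length $L$. Define

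$$
\mathbf e_1=\mathbf n',\qquad \mathbf e_2=\mathbf n\times\mathbf e_1,\qquad \kappa=\mathbf e_1'\cdot\mathbf e_2,\qquad K=\oint\kappa\,d\ell .
$$

Thus $\kappa$ is the geodesic curvature. We orient the curve so that $K\ge0$, and fix $\omega_L>0$. At speed $v=\dot\ell$, the frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$ has angular velocity $v(\mathbf e_2+\kappa\mathbf n)$.

### A. Uninterrupted motion

Suppose $v>0$, and write

$$
\mathbf b=b_\parallel\mathbf n+b_\perp(\sin\psi\,\mathbf e_1+\cos\psi\,\mathbf e_2).\tag{23}
$$

The condition $|q|=b_\perp$ gives $v=2b_\perp\cos\psi$, so we may take $|\psi|<\pi/2$. Then $q=-ib_\perp e^{i\psi}$ and $w_z=b_\parallel-\kappa v$. The condition $Dq=pq$ becomes $\dot\psi=b_\parallel-p-\kappa v$, or

$$
\psi'=c\sec\psi-\kappa(\ell),\tag{24}
$$

where $c=0$ for $p=b_\parallel$ and $c=\cot\beta$ for $p=-b_\parallel$. Up to the origin of time, the solutions of Eq. (8) that circle the loop once correspond to the $L$-periodic solutions of Eq. (24).

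We will show that *such a waveform exists for some $\beta$ if and only if every arc of the loop satisfies*

$$
\int_{\rm arc}\kappa\,d\ell>-\pi .\tag{25}
$$

*If also $K>0$, there is a number $c_*$ with $0<c_*\le K/L$ such that there are exactly two waveforms for $0<\cot\beta<c_*$, one for $\cot\beta=c_*$, and none otherwise.* This count is an instance of the Ambrosetti-Prodi alternative, known for first-order periodic equations from Ref. [14]. We give a direct proof.

Integrating Eq. (24) around the loop gives $c\oint\sec\psi\,d\ell=K$, so $0\le c\le K/L$. Integrating it over an arc then gives Eq. (25).

If $K=0$, then $c=0$ and $\psi=\psi_0-\int\kappa\,d\ell$. Complementary arcs have opposite integrals, so Eq. (25) says precisely that $\psi_0$ can be chosen to keep $|\psi|<\pi/2$. In this case every $\beta$ between $0$ and $\pi$ works.

Now let $K>0$, so that $c>0$. Call a differentiable periodic function $f$ a *barrier* if $|f|<\pi/2$ and $f'>c\sec f-\kappa$. A barrier yields two periodic solutions. To see this, choose $\psi_0<\pi/2$ with $\psi_0>\max|f|$ and $c\sec\psi_0>\max\kappa$. The strip $-\psi_0\le\psi\le f$ is invariant for increasing $\ell$, and the strip $f\le\psi\le\psi_0$ for decreasing $\ell$. The period map has a fixed point in each strip, and the two solutions lie strictly on opposite sides of $f$.

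There cannot be three periodic solutions $\psi_1<\psi_2<\psi_3$. By strict convexity of the secant, the periodic function $\ln[(\psi_3-\psi_2)/(\psi_2-\psi_1)]$ would be strictly increasing.

To construct a barrier, use Eq. (25) to choose $0<\kappa_0<K/L$ and $h<\pi$ such that $\int(\kappa_0-\kappa)\,d\ell\le h$ on all arcs of the periodically extended loop. The function

$$
f_0(\ell)=-\frac h2+\sup_{\ell'\le\ell}\int_{\ell'}^{\ell}(\kappa_0-\kappa)
$$

is periodic and Lipschitz, with $|f_0|\le h/2$ and $f_0'+\kappa\ge\kappa_0$ almost everywhere. After slight smoothing it is a barrier for all small $c>0$.

Let $c_*$ be the supremum of the values of $c$ that admit a periodic solution. Such a solution is a barrier for every smaller positive $c$, so there are exactly two solutions for $0<c<c_*$. At an extremum of $\psi$ we have $c\sec\psi=\kappa$, so $\cos\psi\ge c/\max\kappa$ everywhere. A subsequence of solutions therefore converges as $c\to c_*$, giving a solution at $c_*$. If there were two at $c_*$, their mean would be a barrier there, and hence also for slightly larger $c$. This contradiction completes the proof.

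The period follows from $dt=d\ell/v$:

$$
T=\frac{1}{2b_\perp}\oint\sec\psi\,d\ell=\frac{K}{2\omega_L\cos\beta}.
$$

For a simple loop enclosing a solid angle $\mathcal A<2\pi$, the Gauss-Bonnet theorem gives $K=2\pi-\mathcal A$. The critical repetition rate is then

$$
\frac{2\pi}{T}=\frac{2\omega_L\cos\beta}{1-\mathcal A/2\pi}.\tag{26}
$$

It depends on the loop only through its area. Any loop with $\kappa>0$ has $c_*\ge\min\kappa$, since $f=0$ is a barrier for smaller $c$. For a circle, the two waveforms are the harmonic ones with $\phi=\pm\pi/2$. There $\cos\beta=\cos\theta_e\cos\theta_m$, and Eq. (26) reduces to Eq. (7).

### B. Motion with pauses

The restriction in Eq. (25) disappears if the electric field may rest while the magnetic field turns about it. Let $\psi$ range over all real values, write $(\cos\psi)_+=\max(\cos\psi,0)$, and set

$$
\begin{aligned}
\mathbf b&=b_\parallel\mathbf n+b_\perp(\sin\psi\,\mathbf e_1+|\cos\psi|\,\mathbf e_2),\\
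v&=2b_\perp(\cos\psi)_+,\qquad\dot\psi=2b_\parallel-\kappa v .
\end{aligned}\tag{27}
$$

The fields are continuous, and again $q=-ib_\perp e^{i\psi}$. Equation (9) holds with $p=-b_\parallel$, so Sec. V A applies once the motion closes.

Let $\bar\kappa=\max|\kappa|$ and $c=\cot\beta>\bar\kappa$. Then $\psi$ increases steadily, and

$$
\frac{d\ell}{d\psi}=\frac{(\cos\psi)_+}{c-\kappa(\cos\psi)_+}.
$$

The distance covered while $\psi$ makes $j$ turns from a fixed starting point is continuous in $c$. It lies between $2j/(c+\bar\kappa)$ and $2j/(c-\bar\kappa)$. For every integer $j>L\bar\kappa$, it therefore equals $L$ for some $c$ with $|c-2j/L|\le\bar\kappa$. Integrating $\dot\psi$ gives the period,

$$
T=\frac{K+2\pi j}{2\omega_L\cos\beta}.\tag{28}
$$

Thus *every smooth loop can be traced with complete cancellation, for all $E$ and $\Delta$, at infinitely many angles $\beta$.*

## VIII. Conclusion

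We have shown that all eight geometric phases of ground state OH can be cancelled exactly in combined electric and magnetic fields. Equation (7) gives the condition for harmonic fields. Equation (8) gives every smooth waveform of fixed magnitudes and mutual angle whose cancellation survives over a range of electric field strengths. A varying mutual angle cannot give cancellation for all $E$ and $\Delta$, and any smooth loop of the electric field can be accommodated. Because the cancellation does not depend on $E$, it is unaffected by variations of the electric field strength across a molecular sample. The timing must still be matched to the Larmor frequency.

These results are exact for the Hamiltonian of Eq. (2), which omits hyperfine structure, the small difference between the $e$ and $f$ magnetic moments, and mixing with other rotational levels [15]. We have not classified drives of varying magnitude, or nonharmonic drives that cancel the phases only at isolated values of $E$. The cancelling waveforms themselves apply to any parity doublet described by Eq. (2), whatever its angular momentum.
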